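\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rmk}[theo]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\proof}{\noindent{\bf Proof}\hspace{0.2in}}
\newcommand{\qed}{\hfill\mbox{\rule{.07in}{.1in}}\vspace{1ex}}
\numberwithin{equation}{section}

\title{A short proof of the existence of invariant tori for meandering spiral waves in a weak lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A weak lattice structure in an excitable medium can anchor a meandering spiral wave, or add a slow third frequency to its motion. Kitanov and LeBlanc explained this by showing that hyperbolic equilibria and limit cycles of an averaged planar system give rise to invariant two-tori and three-tori of the center bundle equations. Their proof passes through several changes of variables and ends with an appeal to Hale's integral manifold theorem. In this paper we give a short proof which quotes no theorem on averaging or invariant manifolds. It uses the Riemann--Lebesgue lemma and one explicit contraction, and it yields existence, smoothness, stability and symmetry together, saddles included. Their theorems on phase-locking and on linear meandering follow in a few lines each.
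\end{abstract}

\section{Introduction}

The tip of a spiral wave in a planar excitable medium often traces a flower-like curve with two frequencies. Barkley \cite{Barkley} linked this {\em meandering} to the Euclidean symmetry of the governing reaction-diffusion equations, and Sandstede, Scheel and Wulff \cite{SSW} justified the reduction of such problems to ordinary differential equations on a center bundle. Perturbations which keep only the symmetries of a square lattice were studied by Charette and LeBlanc \cite{CL} for rotating waves, and by Kitanov and LeBlanc \cite{KL} for meandering waves.

The main theorem of \cite{KL}, Theorem 5.2 there, concerns an irrational ratio of the two frequencies. It produces smooth invariant tori from the equilibria and limit cycles of an averaged system, and determines their stability and symmetries. Two companion results, Theorems 6.1 and 7.1 there, treat rational and integer ratios. We prove all three.

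\subsection{Averaging and invariant tori}

The difficulty is that the tori attract or repel at a rate of order $\ep$, the size of the perturbation, while the angles rotate at speeds of order one. In \cite{KL} the equations are brought to a normal form by an averaging transformation, a rescaling and, for limit cycles, a moving frame and a Floquet transformation. The tori are then supplied by Theorem 2.3, \S VII.2 of Hale's book \cite{Hale}, which descends from the work of Bogoliubov and Mitropolsky \cite{BM}.

Other routes are known. Gikhman \cite{Gikhman} and Krasnosel'skii and Krein \cite{KK} saw that averaging is a case of continuous dependence on a parameter. Kurzweil \cite{Kurzweil} obtained exponentially stable integral manifolds from this point of view, and his work is the closest in spirit to ours. Coppel and Palmer \cite{CP} constructed smooth integral manifolds for integrally small perturbations by working with individual solutions. For attracting tori under periodic forcing, Chicone and Liu \cite{ChL} and recently Novaes and Pereira \cite{NP} use a continuation method built on the theory of normal hyperbolicity \cite{Fenichel,HPS}. A simplified proof of the persistence theorem of that theory is due to Berger and Bounemoura \cite{BB}. It uses Schauder's theorem and cone fields, finds a saddle as the intersection of two manifolds, and obtains higher smoothness by induction on Grassmann bundles.

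\subsection{The method}

We leave the differential equation as it is and study its flow map over a time of order $1/\ep$. Near the expected torus, this map is close to the product of a hyperbolic matrix and a translation of the angles. The translation varies wildly with $\ep$, but translations preserve all the norms we use. The torus is then the fixed point of an explicit operator, which updates the unstable component using the map and the stable component using its inverse. One inequality, (\ref{key}) below, gives invariance, uniqueness and stability. Uniqueness in turn gives the symmetries.

The ingredients have well-known sources. Lemma \ref{lemav} is a differentiable form of the observation in \cite{Gikhman,KK}. The operator is a variant of Hadamard's graph transform, with the two time directions used as in Perron's method and in Pugh's proof of Hartman's theorem \cite{Pugh}. Obtaining smoothness from a uniform contraction on functions with bounded derivatives is a device of Lanford \cite{Lanford}. Our contribution is to combine them into a short and complete argument.

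\subsection{Outline of the paper}

Section 2 fixes the equations and the terminology. Sections 3 and 4 contain all of the analysis. The main theorem is stated and proved in section 5, and its companions in sections 6 and 7. Section 8 contains closing comments.

\section{Preliminaries}

Let $R_\varphi$ be the rotation of the plane by the angle $\varphi$, and let $J=R_{-\pi/2}$. When the frequency ratio $\omega$ is not an integer, the center bundle equations of \cite{KL} take the form
\begin{equation}\label{sys}
\dot\Psi=\ep R_\varphi G_1(\Psi,\varphi,\theta,\ep),\qquad
\dot\varphi=\omega+\ep G_2(\Psi,\varphi,\theta,\ep),\qquad
\dot\theta=1,
\end{equation}
with $(\Psi,\varphi,\theta)\in\T^2\times\T\times\T$ and $\T=\R/2\pi\mathbb{Z}$. The functions $G_{1,2}$ are smooth and invariant under
\[
\gamma(\Psi,\varphi,\theta)=(J\Psi,\varphi-\pi/2,\theta),
\]
so $\gamma$ commutes with the flow. The mean
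\[
{\cal G}(\Psi)=\frac{1}{(2\pi)^2}\int_{\T^2}R_\varphi G_1(\Psi,\varphi,\theta,0)\,d\varphi\,d\theta
\]
therefore satisfies ${\cal G}(J\Psi)=J{\cal G}(\Psi)$. The main theorem of \cite{KL} is stated for the system
\begin{equation}\label{sysav}
\dot\Psi=\ep\,{\cal G}(\Psi)+\ep^2R_\varphi G_3(\Psi,\varphi,\theta,\ep),\qquad
\dot\varphi=\omega+\ep G_4(\Psi,\varphi,\theta,\ep),\qquad
\dot\theta=1,
\end{equation}
with $G_{3,4}$ smooth and $\gamma$-invariant. There it is derived from (\ref{sys}) under a small divisor hypothesis. We simply regard it as the special case $G_1=R_{-\varphi}{\cal G}+\ep G_3$, $G_2=G_4$ of (\ref{sys}).

Throughout, an integer $r\geq1$ is fixed, as large as we please. The tori will be of class $C^r$ jointly in the angles and in $\ep>0$, and the bound on $\ep$ may depend on $r$. We take the data to be $C^\infty$, although only finitely many derivatives are used for each $r$. We write $\|\cdot\|_k$ for the largest of the supremum norms of the partial derivatives of order at most $k$.

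An invariant torus is called {\em stable} if it attracts nearby orbits exponentially and the linearized flow contracts its normal bundle exponentially. It is called {\em unstable} if some orbits starting arbitrarily close to it leave a fixed neighbourhood and some normal vectors grow exponentially. Thus both words cover the linear and the nonlinear notion.

\section{Averaging the flow map}

Let $z=(x,\phi)\in\R^m\times\T^n$ and consider
\begin{equation}\label{gen}
\dot z=\Omega+\ep F(z,\ep),
\end{equation}
where $F$ is smooth and $\Omega$ is a constant vector with no $x$-component. An angle is {\em fast} if its entry in $\Omega$ is non-zero, and we assume that these entries are rationally independent. The other angles may have any period.

Let $\bar F$ be the mean of $F(\cdot,0)$ over the fast angles. We write $\Phi_\ep^\tau$ for the time-$\tau/\ep$ map of (\ref{gen}), and $\bar\Phi^\tau$ for the time-$\tau$ map of the averaged system $z'=\bar F(z)$. Angles are lifted to $\R$ when we subtract them.

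\begin{lemma}\label{lemav}
Suppose $F$ has compact support, and fix $\tau\in\R$. As $\ep\to0$, the map $\Phi_\ep^\tau-\tau\Omega/\ep$ converges to $\bar\Phi^\tau$ with all its derivatives, uniformly on compact sets.
\end{lemma}

\proof
The function $Z_\ep(s)=\Phi_\ep^s(z)-s\Omega/\ep$ solves
\[
Z_\ep'=F(Z_\ep+s\Omega/\ep,\ep),\qquad Z_\ep(0)=z.
\]
Differentiating this equation with respect to $z$ never produces a factor $1/\ep$. By Gronwall's inequality and induction, each $z$-derivative of $Z_\ep(\tau)$ is bounded independently of $\ep$. By the Arzel\`a--Ascoli theorem, it therefore suffices to prove convergence for fixed $z$.

The curves $Z_\ep$ are uniformly Lipschitz in $s$. Let $Z$ be a locally uniform limit of them along a sequence $\ep\to0$. Let $\sum_kF_k$ be the absolutely and uniformly convergent Fourier series of $F(\cdot,0)$ in the fast angles, so that $F_0=\bar F$ and $F_k(z+t\Omega)=F_k(z)e^{i\langle k,\Omega\rangle t}$. For every $t$,
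\[
Z(t)-z=\lim_{\ep\to0}\sum_k\int_0^tF_k(Z(s))\,e^{i\langle k,\Omega\rangle s/\ep}\,ds=\int_0^t\bar F(Z(s))\,ds
\]
by the Riemann--Lebesgue lemma, since $\langle k,\Omega\rangle\neq0$ for $k\neq0$. Hence the only possible limit is $Z(t)=\bar\Phi^t(z)$.
\qed

\section{Invariant graphs}

Let $A$ be an invertible real $m\times m$ matrix with no eigenvalue of modulus one. Let $\pi_+$ and $\pi_-$ be its spectral projections for the eigenvalues outside and inside the unit circle; one of them may be zero. Choose a norm on $\R^m$ and $\lambda\in(0,1)$ such that
\begin{equation}\label{norm}
|x|=\max(|\pi_+x|,|\pi_-x|),\qquad |A^{\mp1}\pi_\pm x|\leq\lambda|\pi_\pm x|,
\end{equation}
and put $N=\{|x|\leq1\}\times\T^n$. In the next lemma, the implied constants and the required smallness of $\kappa$ depend only on $A$, $r$ and the torus $\T^n$. In particular, they do not depend on $c$.

\begin{lemma}\label{lemgraph}
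Let $P$ be a smooth diffeomorphism of $\R^m\times\T^n$ such that, on $N$,
\begin{equation}\label{model}
P^{\pm1}(x,\phi)=(A^{\pm1}x+f_\pm,\ \phi\pm c+g_\pm),\qquad
\|f_\pm\|_{r+1},\ \|g_\pm\|_{r+1}<\kappa,
\end{equation}
where $c$ is constant and $\kappa$ is small enough. Then there is a $C^r$ function $u:\T^n\to\R^m$, with $\|u\|_r\leq1$ and graph $\Gamma$, such that
\begin{enumerate}
\item[(a)] $\|u\|_0=O(\max_\pm\|f_\pm(0,\cdot)\|_0)$;
\item[(b)] $P\Gamma=\Gamma$, and $\Gamma$ contains every set $S\subset N$ with $PS=S$;
\item[(c)] $\Gamma$ is stable under $P$ if $\pi_+=0$, and unstable otherwise.
\end{enumerate}
\end{lemma}

\proof
For smooth $u$ with $\|u\|_{r+1}\leq1$, define
\[
({\cal T}u)(\phi)=\sum_\pm A^{\mp1}\pi_\pm\big[\,u(\phi\pm c+g_\pm)-f_\pm\,\big],
\]
where $f_\pm$ and $g_\pm$ are evaluated at $(u(\phi),\phi)$. By the chain rule, a derivative $\partial^j$ of the bracket with $|j|\leq r+1$ equals $(\partial^ju)(\phi\pm c+g_\pm)+O(\kappa)$, because every other term contains $f_\pm$ or a derivative of $f_\pm$ or $g_\pm$ as a factor. If $u$ is replaced by another such function $v$, the bracket changes by at most $(1+O(\kappa))\|u-v\|_0$. So (\ref{norm}) gives
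\[
\|{\cal T}u\|_{r+1}\leq\lambda+O(\kappa)<1,\qquad
\|{\cal T}u-{\cal T}v\|_0\leq(\lambda+O(\kappa))\|u-v\|_0 .
\]
The iterates ${\cal T}^k0$ thus converge uniformly and stay bounded in $C^{r+1}$. By Arzel\`a--Ascoli they converge in $C^r$. The limit satisfies ${\cal T}u=u$, $\|u\|_r\leq1$ and $\|u\|_0=O(\|{\cal T}0\|_0)$, which proves (a).

For $p=(x,\phi)$, let $d(p)=x-u(\phi)$. The equation ${\cal T}u=u$ says exactly that $\pi_\pm d\circ P^{\pm1}$ vanishes on $\Gamma$. On $N$ we have $\partial_x(d\circ P^{\pm1})=A^{\pm1}+O(\kappa)$. Integrating along the segment from $(u(\phi),\phi)$ to $p$, we get
\begin{equation}\label{key}
\pi_\pm d(P^{\pm1}p)=A^{\pm1}\pi_\pm d(p)+O(\kappa)|d(p)|,\qquad p\in N.
\end{equation}
Suppose $p$ and $Pp$ both lie in $N$. Take (\ref{key}) with the upper sign at $p$, and subtract $A$ times (\ref{key}) with the lower sign at $Pp$. This gives $d(Pp)-Ad(p)=O(\kappa)(|d(p)|+|d(Pp)|)$, and hence
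\begin{equation}\label{step}
d(Pp)=Ad(p)+O(\kappa)|d(p)|.
\end{equation}
In particular, $d(p)=0$ if and only if $d(Pp)=0$. Since $u=O(\kappa)$, the sets $P^{\pm1}\Gamma$ lie in the interior of $N$, so $P\Gamma=\Gamma$. If $PS=S\subset N$ and $M=\sup_S|d|$, then (\ref{key}) and (\ref{norm}) give $|\pi_\pm d|\leq(\lambda+O(\kappa))M$ on $S$. Hence $M=0$, which proves (b).

By (\ref{step}), the values $d_k=d(P^kp)$ satisfy $d_{k+1}=Ad_k+O(\kappa)|d_k|$ as long as the orbit stays in $N$. Differentiating (\ref{step}) at points of $\Gamma$ gives the same relation for the normal components of a linearized orbit. If $\pi_+=0$, then $PN\subset N$ and $|d_{k+1}|\leq(\lambda+O(\kappa))|d_k|$. If $\pi_+\neq0$, start with $0\neq d_0=\pi_+d_0$. Whenever $|d_k|=|\pi_+d_k|$, we have
\[
|\pi_+d_{k+1}|\geq(\lambda^{-1}-O(\kappa))|d_k|,\qquad
|\pi_-d_{k+1}|\leq(\lambda+O(\kappa))|d_k|.
\]
So this equality persists and $|d_k|$ grows geometrically. This proves (c).
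\qed

We now combine the two lemmas.

\begin{prop}\label{prop}
Let $F$ in (\ref{gen}) be smooth near the torus $x=0$. Suppose that the averaged system leaves this torus invariant and that, for some $T>0$,
\begin{equation}\label{hyp}
\bar\Phi^T(x,\phi)=\big(Ax+O(|x|^2),\ \phi+c+O(|x|)\big),
\end{equation}
where $A$ is as above and $c$ is constant. Then there is a neighbourhood $U$ of $x=0$ such that, for all small $\ep>0$, system (\ref{gen}) has an invariant torus $x=u(\phi,\ep)$ which contains every invariant set lying in $U$. This torus is stable if $\pi_+=0$, and unstable otherwise.

The function $u$ is $C^r$ in $(\phi,\ep)$, and $\|u(\cdot,\ep)\|_0\to0$ as $\ep\to0$. If the $x$-component of $F$ is $O(|x|+\ep)$, then $u=O(\ep)$.
\end{prop}

\proof
The assertions are local, so we may multiply $F$ by a cut-off function of $x$ which equals $1$ near $0$. Rescale $x$ by writing $\delta x$ in its place. By (\ref{hyp}) and Taylor's formula, the maps $\bar\Phi^{\pm T}$ are then $O(\delta)$-close in $C^{r+1}(N)$ to $(A^{\pm1}x,\phi\pm c)$. Fix $\delta$ so small that this distance is less than $\kappa/2$ and the cut-off equals $1$ on $U=N$.

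By Lemma \ref{lemav}, for small $\ep$ the map $P=\Phi^T_\ep$ satisfies (\ref{model}) with the translation $c+T\Omega/\ep$, and $f_\pm(0,\cdot)\to0$ uniformly. If the $x$-component of $F$ is $O(|x|+\ep)$, Gronwall's inequality improves this to $f_\pm(0,\cdot)=O(\ep)$. Lemma \ref{lemgraph} now gives the graph $\Gamma$, with the stated size, maximality and stability. For small $|\tau|$, the set $\Phi_\ep^\tau\Gamma$ lies in $N$ and is $P$-invariant, so it lies in $\Gamma$. Hence $\Gamma$ is invariant under the flow.

For smoothness near a value $\ep_1>0$, put $\ep=\ep_1+h\sin s$ and regard $s$ as one more angle, left fixed by $P$. We choose $\kappa$ at the outset to be small enough for $\T^n\times\T$ as well. For small $h>0$ the extended map still satisfies the strict inequalities (\ref{model}), so it has a $C^r$ invariant graph. By (b), the slice of this graph at $s$ is the graph of $u(\cdot,\ep_1+h\sin s)$. Thus $u$ is $C^r$ in $(\phi,\ep)$.
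\qed

\section{The case of irrational $\omega$}

Consider the planar system
\begin{equation}\label{planar}
\Psi'={\cal G}(\Psi)
\end{equation}
in the slow time $\ep t$. The following contains Theorem 5.2 of \cite{KL}.

\begin{theo}\label{main}
Let $\omega$ be irrational.
\begin{enumerate}
\item[(i)] Let $\Psi^\star$ be a hyperbolic equilibrium of (\ref{planar}). For all small $\ep>0$, system (\ref{sysav}) has the invariant two-tori
\begin{equation}\label{two}
\Psi=J^k\big(\Psi^\star+\sqrt\ep\,\sigma(\varphi+k\pi/2,\theta,\ep)\big),\qquad k=0,1,2,3.
\end{equation}
If $\Psi^\star=0$, then $\sigma(\varphi-\pi/2,\theta,\ep)=J\sigma(\varphi,\theta,\ep)$.

\item[(ii)] Let $\Psi^\star(\eta)$ be a hyperbolic periodic solution of (\ref{planar}) with least period $T>0$. For all small $\ep>0$, system (\ref{sysav}) has the invariant three-tori
\begin{equation}\label{three}
\Psi=J^k\big(\Psi^\star(\eta+kT/4)+\sqrt\ep\,\Sigma(\eta+kT/4,\varphi+k\pi/2,\theta,\ep)\big),
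\end{equation}
where $\eta\in\R/T\mathbb{Z}$ and $k=0,1,2,3$. If $\Psi^\star(\eta-T/4)=\pm J\Psi^\star(\eta)$, then
\[
\Sigma(\eta-T/4,\varphi\mp\pi/2,\theta,\ep)=\pm J\,\Sigma(\eta,\varphi,\theta,\ep).
\]
\end{enumerate}
The tori are stable if $\Psi^\star$ is linearly stable, and unstable otherwise. The functions $\sigma$ and $\Sigma$ are $C^r$, and are uniformly $O(\sqrt\ep)$ as $\ep\to0$.

The same conclusions hold for the general system (\ref{sys}), with the last estimate replaced by $\sqrt\ep\,\sigma\to0$ and $\sqrt\ep\,\Sigma\to0$.
\end{theo}

\proof
System (\ref{sys}) has the form (\ref{gen}), with fast angles $\varphi$ and $\theta$. Its average is
\[
\Psi'={\cal G}(\Psi),\qquad \varphi'=\bar G_2(\Psi),\qquad \theta'=0.
\]
In case (i), put $\Psi=\Psi^\star+x$. Then (\ref{hyp}) holds with $T=1$, $A=\exp D{\cal G}(\Psi^\star)$ and $c=(\bar G_2(\Psi^\star),0)$.

In case (ii), use the tubular coordinates $\Psi=\Psi^\star(\eta)+x\,J{\cal G}(\Psi^\star(\eta))$ and the angles $\phi=(\eta,\varphi,\theta)$. These coordinates commute with averaging, since they do not involve the fast angles. The time-$T$ map of (\ref{planar}) fixes every point of the cycle. At each such point its derivative in the coordinates $(x,\eta)$ is triangular, and the diagonal entries are $1$ and the non-trivial Floquet multiplier. So (\ref{hyp}) holds with
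\[
A=\exp\int_0^T{\rm div}\,{\cal G}(\Psi^\star(s))\,ds\neq1,\qquad
c=\Big(T,\ \int_0^T\bar G_2(\Psi^\star(s))\,ds,\ 0\Big).
\]

In both cases Proposition \ref{prop} gives a torus $x=u$ with the stated stability, and $u\to0$. For (\ref{sysav}) the $x$-component of $F$ is $O(|x|+\ep)$, so $u=O(\ep)$. Set $\sigma=u/\sqrt\ep$ in case (i) and $\Sigma=u\,J{\cal G}(\Psi^\star(\eta))/\sqrt\ep$ in case (ii). The tori (\ref{two}) and (\ref{three}) are the images of this torus under $\gamma^k$.

Under the symmetry hypothesis of (i), $\gamma$ acts by $(x,\varphi,\theta)\mapsto(Jx,\varphi-\pi/2,\theta)$. Under that of (ii), $\gamma^{\pm1}$ acts by $(x,\eta,\varphi,\theta)\mapsto(x,\eta-T/4,\varphi\mp\pi/2,\theta)$. In either case the image of the torus is an invariant graph, which lies in $U$ for small $\ep$. It is therefore the torus itself, and this gives the two stated identities.
\qed

\begin{rmk}
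{\rm
(a) The hypothesis in \cite{KL} is worded as linear stability or instability. Instability must be read as including hyperbolicity, since otherwise the statement is false. Indeed, near a point $\Psi^\star$ with four distinct conjugates, take $\dot\psi_1=\ep(\psi_1-\psi_1^\star)^2+\ep^2$ and $\dot\psi_2=\ep(\psi_2-\psi_2^\star)$, and extend by symmetry. The linearization has a positive eigenvalue, but $\psi_1$ increases strictly, so there is no invariant torus nearby.

(b) For (\ref{sysav}), the angular derivatives of $\sigma$ and $\Sigma$ tend to zero as well. Running the proof with $3r$ in place of $r$ keeps $\|u\|_{3r}$ bounded, and interpolation then gives $\|u\|_r=O(\ep^{2/3})$.
}
\end{rmk}

\noindent{\bf Interpretation}: The two-tori are anchored meandering waves, and the three-tori carry an additional slow drift around a closed curve. Since the theorem applies directly to (\ref{sys}), these states exist for every irrational frequency ratio. The Diophantine condition used in \cite{KL} to reach (\ref{sysav}) is not needed.

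\section{Rational $\omega$ and phase-locking}

Let $\omega=k/\ell$ in lowest terms. Writing $\varphi+k\theta/\ell$ in place of $\varphi$ turns (\ref{sys}) into
\begin{equation}\label{rat}
\begin{array}{l}
\dot\Psi=\ep R_{\varphi+k\theta/\ell}\,G_1(\Psi,\varphi+k\theta/\ell,\theta,\ep),\\[0.05in]
\dot\varphi=\ep\,G_2(\Psi,\varphi+k\theta/\ell,\theta,\ep),\qquad\dot\theta=1.
\end{array}
\end{equation}
Its averaged system is obtained by taking the mean over $\theta\in[0,2\pi\ell]$. The following is Theorem 6.1 of \cite{KL}.

\begin{theo}
Let $(\Psi_0,\varphi_0)$ be a hyperbolic equilibrium of the averaged equations for $(\Psi,\varphi)$. For all small $\ep>0$, system (\ref{rat}) has a $2\pi\ell$-periodic solution with the same stability, which tends to $(\Psi_0,\varphi_0)$ as $\ep\to0$.
\end{theo}

\proof
Apply Proposition \ref{prop} with $x=(\Psi-\Psi_0,\varphi-\varphi_0)$ and the single angle $\phi=\theta/\ell$. Here $T=1$, $c=0$, and $A$ is the exponential of the linearization at the equilibrium. The resulting invariant circle is the periodic orbit.
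\qed

\noindent{\bf Interpretation}: A stable solution of this kind is a closed meander path whose two frequencies are locked in the ratio $k/\ell$.

\section{Integer $\omega$ and linear meandering}

For integer $\omega$, the center bundle equations of \cite{KL} take the form
\begin{equation}\label{int}
\dot\Psi=R_\varphi V+\ep R_\varphi H_1(\Psi,\varphi,\theta,\ep),\qquad
\dot\varphi=\ep H_2(\Psi,\varphi,\theta,\ep),\qquad\dot\theta=1,
\end{equation}
with $V\in\R^2$ constant and $H_{1,2}$ smooth. Let ${\cal Z}(\varphi)$ be the mean of $H_2(\Psi,\varphi,\theta,0)$ over $(\Psi,\theta)\in\T^3$. The following is Theorem 7.1 of \cite{KL}.

\begin{theo}\label{lin}
Suppose ${\cal Z}(\varphi_0)=0$ and $\alpha={\cal Z}'(\varphi_0)\neq0$. Suppose also that $\nu=(R_{\varphi_0}V,1)$ is Diophantine: for some $\rho,\mu>0$, we have $|\langle k,\nu\rangle|\geq\rho|k|^{-\mu}$ for all non-zero $k\in\mathbb{Z}^3$. Then for all small $\ep>0$, system (\ref{int}) has an invariant three-torus $\varphi={\mathscr L}(\Psi,\theta,\ep)=\varphi_0+O(\ep)$. It is stable if $\alpha<0$, and unstable if $\alpha>0$.
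\end{theo}

\proof
The function $H_2(\Psi,\varphi_0,\theta,0)$ has mean zero and rapidly decreasing Fourier coefficients. Dividing them by $i\langle k,\nu\rangle$ gives a smooth function $Y(\Psi,\theta)$ with $\langle\nu,\nabla Y\rangle=H_2(\Psi,\varphi_0,\theta,0)$. The substitution $\varphi=\varphi_0+\ep(y+Y)$ turns (\ref{int}) into
\[
\dot y=\ep f,\qquad\dot\Psi=R_{\varphi_0}V+\ep g,\qquad\dot\theta=1,
\]
where
\[
g=\frac{R_\varphi-R_{\varphi_0}}{\ep}\,V+R_\varphi H_1,\qquad
f=\frac{H_2(\Psi,\varphi,\theta,\ep)-H_2(\Psi,\varphi_0,\theta,0)}{\ep}-D_\Psi Y\,g .
\]
Both functions are smooth in $(y,\Psi,\theta,\ep)$ up to $\ep=0$. At $\ep=0$ the function $f$ is affine in $y$, with slope $\partial_\varphi H_2-D_\Psi Y\,R'_{\varphi_0}V$. Derivatives of $Y$ have mean zero, so $\bar f=\alpha y+b$ for some constant $b$.

Apply Proposition \ref{prop} with $x=y+b/\alpha$ and $\phi=(\Psi,\theta)$. Here $T=1$, $A=e^\alpha$ and $c=(\bar g(-b/\alpha),0)$. The torus is ${\mathscr L}=\varphi_0+\ep(Y-b/\alpha+u)$.
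\qed

\noindent{\bf Interpretation}: On this torus the wave travels in a direction which stays within $O(\ep)$ of $R_{\varphi_0}V$. When $\alpha<0$, the lattice pulls nearby directions of travel towards it.

\section{Discussion}

The proof of Theorem \ref{main} uses nothing deeper than Gronwall's inequality, the Arzel\`a--Ascoli theorem, the Riemann--Lebesgue lemma and the contraction principle. Passing to the flow map removes the averaging transformation and its small divisors. Taking that map over exactly one period of the limit cycle removes the Floquet transformation. Using $P$ and $P^{-1}$ together removes the need to invert a map of the angles, or to construct and intersect stable and unstable manifolds. No separate regularity argument is needed in the angles, because a translation preserves the norms of derivatives of every order.

The brevity comes from the special form (\ref{hyp}), and we do not recover the general theorems of \cite{BB,Fenichel,Hale,HPS,NP}. The compactness argument in Lemma \ref{lemav} gives no explicit bound on $\ep$. That first-order averaging needs no arithmetic condition is classical, and we claim no novelty for it. The Diophantine hypothesis is retained in Theorem \ref{lin}, as in \cite{KL}, where it serves only to produce the function $Y$.

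\begin{thebibliography}{99}

\bibitem{Barkley} D. Barkley. Euclidean symmetry and the dynamics of rotating spiral waves. {\em Phys. Rev. Lett.} {\bf 72} (1994), 164--167.

\bibitem{BB} P. Berger and A. Bounemoura. A geometrical proof of the persistence of normally hyperbolic submanifolds. arXiv:1109.3280 (2011).

\bibitem{BM} N. N. Bogoliubov and Y. A. Mitropolsky. {\em Asymptotic Methods in the Theory of Non-linear Oscillations}. Gordon and Breach, 1961.

\bibitem{CL} L. Charette and V. G. LeBlanc. Lattice symmetry breaking perturbations for spiral waves. arXiv:1404.3688 (2014).

\bibitem{ChL} C. Chicone and W. Liu. On the continuation of an invariant torus in a family with rapid oscillations. {\em SIAM J. Math. Anal.} {\bf 31} (2000), 386--415.

\bibitem{CP} W. A. Coppel and K. J. Palmer. Averaging and integral manifolds. {\em Bull. Austral. Math. Soc.} {\bf 2} (1970), 197--222.

\bibitem{Fenichel} N. Fenichel. Persistence and smoothness of invariant manifolds for flows. {\em Indiana Univ. Math. J.} {\bf 21} (1971), 193--226.

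\bibitem{Gikhman} I. I. Gikhman. Concerning a theorem of N. N. Bogoliubov (in Russian). {\em Ukrain. Mat. Zh.} {\bf 4} (1952), 215--219.

\bibitem{Hale} J. K. Hale. {\em Ordinary Differential Equations}. Wiley-Interscience, 1969.

\bibitem{HPS} M. W. Hirsch, C. C. Pugh and M. Shub. {\em Invariant Manifolds}. Lecture Notes in Math. {\bf 583}, Springer, 1977.

\bibitem{KL} P. Kitanov and V. G. LeBlanc. Dynamics of meandering spiral waves with weak lattice perturbations. arXiv:1606.04577 (2016). Theorem numbers refer to this version.

\bibitem{KK} M. A. Krasnosel'skii and S. G. Krein. On the principle of averaging in nonlinear mechanics (in Russian). {\em Uspekhi Mat. Nauk} {\bf 10} (1955), no. 3, 147--152.

\bibitem{Kurzweil} J. Kurzweil. Exponentially stable integral manifolds, averaging principle and continuous dependence on a parameter. {\em Czechoslovak Math. J.} {\bf 16} (1966), 380--423 and 463--492.

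\bibitem{Lanford} O. E. Lanford III. Bifurcation of periodic solutions into invariant tori: the work of Ruelle and Takens. In Lecture Notes in Math. {\bf 322}, Springer, 1973, 159--192.

\bibitem{NP} D. D. Novaes and P. C. C. R. Pereira. Weakly normally hyperbolic invariant tori: persistence and an averaging principle. arXiv:2608.00812 (2026).

\bibitem{Pugh} C. C. Pugh. On a theorem of P. Hartman. {\em Amer. J. Math.} {\bf 91} (1969), 363--367.

\bibitem{SSW} B. Sandstede, A. Scheel and C. Wulff. Dynamics of spiral waves on unbounded domains using center-manifold reductions. {\em J. Differential Equations} {\bf 141} (1997), 122--149.

\end{thebibliography}

\end{document}
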